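\documentclass[reprint,amsmath,amssymb,prapplied]{revtex4-2}
\begin{document}

\title{Stray-field-immune deterministic loading of a single ion\\ using pulsed laser ablation and a fixed voltage sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsed laser ablation is a clean source for ion traps, but the number of ions it delivers is random. A single ion has been loaded with a probability of 82\,\% by tuning the fluence. Spilling the excess ions from a shallow well has reached 96.7\,\%, but the number of ions that such a well holds depends on the stray electric field. In this paper, we construct a fixed voltage sequence that leaves exactly one ion and requires no measurement of the ion number or of the field. A modulation of the axial curvature launches the center of mass toward the top of a subsequently inverted well, wherever a uniform stray field has moved that top. We prove the resulting number selection for the three-dimensional secular motion with the full Coulomb interaction. For one to ten $^{88}$Sr$^+$ ions at 1~mK and any uniform field within $\pm50$~V/m, the failure probability in the model is below $7\times10^{-7}$. Ten Poissonian ablation pulses then load a single ion with a probability above 99.998\,\%. The results are theoretical and assume accurate waveforms and lossless recooling.
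\end{abstract}

\maketitle

\section{Introduction}

Quantum processors, clocks and single-ion sources based on trapped ions all start from a definite number of ions. Pulsed laser ablation is attractive for this step because it releases little heat and little contamination. However, the number of ions captured from one pulse fluctuates.

For surface electrode traps, the probability of capturing exactly one ion was about 15\,\% in Ref.~\cite{Leibrandt} and about 50\,\% in Ref.~\cite{Vrijsen}. Osada and Noguchi raised it to 82\,\% by adjusting the fluence~\cite{Osada}. One can do better by counting the ions and correcting the result~\cite{Wu}, which requires detection and feedback at each loading site. A source based on the Rydberg blockade has also been proposed~\cite{Ates}, which requires a cold atomic ensemble.

The closest earlier work is that of Schnitzler \textit{et al.}~\cite{Schnitzler}, who lowered the axial well until it held only one ion. Their efficiency of 96.7(7)\,\% is the highest that we know for reducing a crystal to one ion without feedback. Such quasistatic operations balance the weak Coulomb force between distant ions against the external field. They are therefore sensitive to stray fields, as is well known for ion separation~\cite{Home,Ruster}. Faster ramps reduce the sensitivity of two-ion separation~\cite{PalmeroSep}, and exchange cooling has been made robust against small uniform fields by a perturbative design~\cite{Sagesser}. The issue matters for ablation loading, where charges from the plume can change the field between pulses.

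In this article, we give a number-selecting sequence in which a uniform stray field cancels exactly. It cuts the chain at a fixed small distance from its own center of mass. A lone ion is then always on the retained side, whereas a longer chain always has an ion on the discarded side. Repeating the cut leaves one ion.

We use several known ideas. The center of mass separates in a harmonic potential~\cite{Dobson}. Modulating the trap stiffness excites an ion in proportion to the stray field, which is used to detect micromotion~\cite{Keller,Nadlinger}. Expansion and separation of ion crystals can be engineered with time-dependent harmonic potentials~\cite{PalmeroExp,Sutherland}. Our energy balance is an analogue of the Layzer--Irvine equation of cosmology~\cite{Layzer}. To our knowledge, the cancelling waveform, its use for number selection and the error bound are new. We report no experiment or simulation.

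Section~\ref{setup} describes the model and the sequence. Section~\ref{results} derives the field cancellation, the stability of the chain and the loading probability, and discusses the limitations. Section~\ref{conclusion} summarizes the work.

\section{Setup}\label{setup}

\subsection{Trap configuration}

We consider the classical secular motion of $N$ identical ions of mass $m$ in a segmented linear trap. Let $\omega$ be the initial axial frequency and $\ell=(e^2/4\pi\epsilon_0m\omega^2)^{1/3}$. The units of time, length, energy and electric field are $1/\omega$, $\ell$, $m\omega^2\ell^2$ and $m\omega^2\ell/e$.

Ion $i$ has axial position $z_i$ and transverse position $x_i\in\mathbb R^2$. The ions interact through $\sum_{i<j}1/r_{ij}$, where $r_{ij}$ is the three-dimensional distance. The transverse potential is $x_i\cdot Ax_i/2$, with a constant matrix $A$ whose eigenvalues are at least $\nu^2$.

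A uniform stray field has an unknown axial component $f$. It is constant during one round of the sequence and may change between rounds. Its transverse part only shifts the trap axis.

The electrodes produce a harmonic axial potential in the zone $|z|\le L$. The point $z=L$ is an exit, and an ion that reaches it is removed. The region $z<-L$ is a storage section closed by a distant wall.

Before each round, the ions are laser cooled into a chain with equilibrium positions $f+u_i$. Here $u$ minimizes
\begin{equation}
U(y)=\frac{|y|^2}{2}+\sum_{i<j}\frac1{y_j-y_i},\qquad y_1<\dots<y_N .
\end{equation}
The minimizer is unique and symmetric about zero, since $U$ is strictly convex. We denote its half-length by $R_N=u_N$ and its smallest spacing by $d_N$. Stationarity under rescaling of $u$ gives $U(u)=3|u|^2/2$.

\subsection{Voltage sequence}

One round has three steps, during which the cooling light is off.

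\textit{(1) Modulation.} For $0<t<t_1$ the axial force in the zone is $-\kappa(t)z+f$, with
\begin{equation}
\kappa=\lambda^{-3}-\ddot\lambda/\lambda . \label{kappa}
\end{equation}
The function $\lambda$ will be the expansion factor of the chain. We specify it through a variable $\tau$ with $dt=\lambda^2d\tau$, and write a prime for $d/d\tau$. With $\beta=\sqrt2/\pi$, let
\begin{equation}
Y=\begin{cases}
1+\beta\left(1-\cos\tau-\frac\tau2\sin\tau\right), & 0\le\tau\le2\pi,\\[2pt]
1-\sqrt2\sin\tau, & 2\pi\le\tau\le\frac{9\pi}4 .
\end{cases}\label{Y}
\end{equation}
We take $\lambda\ge1$ to be the root of
\begin{equation}
\lambda^3-\lambda Y=Y'' , \label{cubic}
\end{equation}
and $t_1$ corresponds to $\tau=9\pi/4$.

\textit{(2) Inversion.} At $t_1$ the well is replaced by a hill whose nominal top is at a small offset $\delta>0$. The total axial force in the zone becomes
\begin{equation}
F(z)=z-z_*,\qquad z_*=\delta-f .
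\end{equation}
This step lasts until
\begin{equation}
t_2=t_1+\operatorname{arsinh}(2L/\alpha),
\end{equation}
where $0<\alpha<\delta$ is a chosen margin. In the storage section we only require a Lipschitz force with $F\le0$ in front of the wall, and that no ion reaches the wall before $t_2$.

\textit{(3) Closing.} At $t_2$ we add a potential that vanishes for $z\le-L$ and rises monotonically to a height $B$ at the exit.

The remaining ions are then recooled and returned to the harmonic well, which we assume causes no loss. None of the voltages depends on $f$ or on the actual ion number.

\section{Results}\label{results}

\subsection{Cancellation of the stray field}

We first check that the waveform is well defined. For $\tau\ge2\pi$, Eq.~\eqref{cubic} gives $\lambda=1$. For $\tau\le2\pi$, put $w=Y''=\frac12\beta\tau\sin\tau$, so that $|w|\le\sqrt2$. Equation~\eqref{cubic} becomes
\begin{equation}
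\lambda^2+w\,(1-1/\lambda)=1+\beta(1-\cos\tau). \label{root}
\end{equation}
The left side equals 1 at $\lambda=1$, and its derivative in $\lambda$ is at least $2-\sqrt2$ for $\lambda\ge1$. Hence the root is unique and smooth. At $\tau=0$ and $2\pi$, Eq.~\eqref{root} and its derivative give $\lambda=1$ and $\lambda'=0$. The curvature \eqref{kappa} is therefore bounded and contains no impulses.

We need three further properties. First, $\lambda<3/2$, because
\[
1+\beta(1-\cos\tau)-\frac w3\le1+\beta+\sqrt{\beta^2+\tfrac29}<\frac94 .
\]
In particular $t_1<15$.

Second, $\lambda$ rises once and falls once. To see this, fix $\lambda_0>1$ and put $q=1-1/\lambda_0$. Then $\lambda>\lambda_0$ exactly where
\[
\Phi(\tau)\equiv1-\cos\tau-\tfrac12q\tau\sin\tau>(\lambda_0^2-1)/\beta .
\]
The critical points of $\Phi$ obey $\tan\tau=q\tau/(2-q)$. Since $0<q/(2-q)<1$, there is exactly one in $(0,2\pi)$. As $\Phi(0)=\Phi(2\pi)=0<\Phi(\pi)$, every set $\{\lambda>\lambda_0\}$ is an interval, which proves the property.

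Third, on $(0,2\pi)$ the only critical point of $Y$ is at $\tan\tau=\tau$, namely $\tau\simeq4.493$, where $Y<2.54$. Thus $0\le\lambda Y<4$ throughout step (1).

The center of mass $Z$ obeys $\ddot Z+\kappa Z=f$ exactly, since the Coulomb forces cancel in pairs. For any function $y$, Eq.~\eqref{kappa} gives
\begin{equation}
\left(\frac{d^2}{dt^2}+\kappa\right)(\lambda y)=\lambda^{-3}(y''+\lambda y).
\end{equation}
By Eq.~\eqref{cubic}, $f\lambda Y$ is therefore a solution. It starts at rest at the displaced minimum $Z=f$ and ends with $Z=0$ and $\dot Z=-f$.

The general solution is $Z=f\lambda Y+\zeta$, where $\zeta=\lambda y_0$ and $y_0''+\lambda y_0=0$. Let $r^2=\zeta(0)^2+\dot\zeta(0)^2$ describe the initial thermal motion, and put $G=y_0^2+y_0'^2/\lambda$. We have
\[
G'=-\lambda'y_0'^2/\lambda^2,\qquad(\lambda G)'=\lambda'y_0^2 .
\]
So $G$ does not increase while $\lambda$ rises, and $\lambda G$ does not increase afterward. It follows that $\lambda G\le3r^2/2$, and hence
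\begin{equation}
|\zeta(t)|\le\tfrac32r,\qquad \zeta(t_1)^2+\dot\zeta(t_1)^2\le\tfrac32r^2 . \label{zeta}
\end{equation}

On the hill, the side to which a free ion falls is decided by the sign of
\begin{equation}
a_i=z_i-z_*+\dot z_i .
\end{equation}
At $t_1$ the mean of the $a_i$ is $\bar a=-f+\zeta+\dot\zeta-(\delta-f)$. The field drops out, and we obtain
\begin{equation}
|\bar a(t_1)+\delta|\le\sqrt3\,r . \label{cancel}
\end{equation}
Without step (1), an ion starting at rest would have $a=2f-\delta$ and would be lost for $f>\delta/2$.

\subsection{Stability of the chain}

We next show that step (1) does not destroy the chain. Write $z_i-Z=\lambda y_i$ and $y=u+\xi$, and measure the $x_i$ from the transverse center of mass. Define
\begin{gather*}
K=\tfrac12\lambda^2|\dot y|^2,\qquad W=U(y)-U(u),\\
P=\tfrac12\sum_ix_i\cdot Ax_i,\qquad
D=\sum_{i<j}\left(\frac1{z_{ij}}-\frac1{r_{ij}}\right),
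\end{gather*}
where $z_{ij}=\lambda(y_j-y_i)$. By Eq.~\eqref{kappa}, the Lagrangian of the relative motion is $K-W/\lambda+|\dot x|^2/2-P+D$, up to a total time derivative. It does not contain $f$. The corresponding energy is
\begin{equation}
E=K+W/\lambda+\tfrac12|\dot x|^2+P-D .
\end{equation}
Its initial value $E_0$ is the excitation energy of the relative motion of the cooled chain.

Put $g=2.3\,\nu^{-2/3}$. Suppose that $g<d_N$, that all initial axial spacings exceed $g$, and that
\begin{equation}
4E_0<(1-g/d_N)^2/g . \label{cold}
\end{equation}
We claim that throughout step (1)
\begin{equation}
y_{i+1}-y_i>g,\qquad\lambda^2E\le4E_0 . \label{stable}
\end{equation}

Consider the motion up to the first time, if there is one, at which a spacing $y_{i+1}-y_i$ equals $g$. The Lagrangian depends explicitly on time only through $\lambda$. With $c_{ij}=z_{ij}/r_{ij}$ we find
\begin{equation}
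\dot E=-\frac{\dot\lambda}{\lambda}\left(2K+\frac W\lambda-\tilde D\right),\quad
\tilde D=\sum_{i<j}\frac{1-c_{ij}^3}{z_{ij}} . \label{balance}
\end{equation}
Since $D=\sum(1-c_{ij})/z_{ij}$, we have $0\le\tilde D\le3D$. Furthermore,
\begin{align*}
D&\le\sum_{i<j}\frac{|x_i-x_j|^2}{2z_{ij}^3}
\le\sum_{i<j}\frac{|x_i|^2+|x_j|^2}{\lambda^3g^3(j-i)^3}\\
&\le\frac{4P}{\nu^2\lambda^3g^3}\sum_{k\ge1}\frac1{k^3}\le\theta P,
\qquad\theta\equiv\frac{2}{5\lambda^3},
\end{align*}
where we used $\sum k^{-3}<1.203$. Therefore $E\ge K+W/\lambda$ and $D\le\theta E/(1-\theta)$.

While $\lambda$ rises, Eq.~\eqref{balance} gives
\[
\dot E\le3\frac{\dot\lambda}{\lambda}D\le-\frac{\dot\theta E}{1-\theta}.
\]
Thus $E/(1-\theta)$ does not increase, and $E\le5E_0/3$. Afterward, Eq.~\eqref{balance} gives $\dot E\le-2(\dot\lambda/\lambda)E$, so $\lambda^2E$ does not increase. Together these yield $\lambda^2E\le\frac94\cdot\frac53E_0\le4E_0$, and in particular $W\le4E_0$.

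On the other hand, $\nabla U(u)=0$ implies the exact identity
\begin{equation}
W=\frac{|\xi|^2}2+\sum_{i<j}\frac{(\xi_j-\xi_i)^2}{(u_j-u_i)^2(y_j-y_i)} . \label{W}
\end{equation}
A spacing equal to $g$ would therefore require $W\ge(1-g/d_N)^2/g$, contrary to Eq.~\eqref{cold}. This proves Eq.~\eqref{stable}.

Two consequences will be used. Equations~\eqref{stable} and \eqref{W} give
\begin{equation}
\lambda^2|\xi|^2\le2\lambda^3E\le12E_0 . \label{extent}
\end{equation}
At $t_1$ they give $|\xi|^2+|\dot\xi|^2\le8E_0$. Since the components of $\xi+\dot\xi$ sum to zero,
\begin{equation}
|\xi_N+\dot\xi_N|\le4\sqrt{(1-1/N)E_0}\quad\text{at }t_1 . \label{end}
\end{equation}

\subsection{Removal of the excess ions}

We now design a round for at most $n\ge2$ ions. Let $d=\min_{2\le N\le n}d_N$ and $R=\max_{N\le n}R_N$. Choose the parameters and an energy threshold $E_*>0$ so that $g<d$ and, for all fields $f$ of interest,
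\begin{subequations}\label{design}
\begin{align}
4E_*&\le(1-g/d)^2/g,\label{da}\\
R_n&\ge2\delta+4\sqrt{(1-1/n)E_*},\label{db}\\
L&>4|f|+\tfrac32R+\delta+\sqrt{12E_*},\label{dc}\\
B&>\tfrac n2\left[(L+|f|)^2+(|f|+\delta)^2+3R^2\right]\nonumber\\
&\quad+4E_*+1 .\label{dd}
\end{align}
\end{subequations}
These conditions can be met for every $n$ and every bounded range of fields, by taking $\omega$, $\delta$ and $E_*$ small and then $L$ and $B$ large.

We call an initial state \emph{cold} if $\sqrt3\,r\le\delta-\alpha$, $E_0<E_*$, all axial spacings exceed $g$, and the transverse center-of-mass energy is at most 1. Our main result is the following.

\medskip
\noindent\textit{Under conditions \eqref{design}, a round applied to any cold state of $1\le N\le n$ ions leaves at least one and at most $n-1$ ions.}
\medskip

The proof has four parts. Below, $s=t-t_1$.

\textit{The ions stay in the zone during step (1).} As long as they do, $z_i=f\lambda Y+\zeta+\lambda u_i+\lambda\xi_i$. By $0\le\lambda Y<4$ and Eqs.~\eqref{zeta} and \eqref{extent}, $|z_i|$ is at most the right side of Eq.~\eqref{dc}. Hence no ion reaches $\pm L$. Condition~\eqref{dc} also gives $|z_*|<L$. By Eq.~\eqref{cancel},
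\begin{equation}
-2\delta+\alpha\le\bar a(t_1)\le-\alpha . \label{abar}
\end{equation}

\textit{At least one ion is in the storage section at $t_2$.} Until an ion reaches $-L$, the sum $S=\sum a_i$ obeys $\dot S=S$ between exits. An exiting ion has $z_i=L$ and $\dot z_i\ge0$, so that $a_i>0$. Its removal lowers $S$ and does not raise $Z$. Thus $S\le-N\alpha e^s$, the trap cannot become empty, and the remaining ions have $\bar a\le-\alpha e^s$. Integrating $d[e^s(Z-z_*)]/ds=e^s\bar a$ gives
\begin{align*}
Z&\le z_*(1-e^{-s})+Z(t_1)e^{-s}-\alpha\sinh s\\
&<L-\alpha\sinh s .
\end{align*}
The last expression equals $-L$ at $t_2$, so some ion reaches $-L$ earlier.

The axial Coulomb force on the leftmost ion never points to the right, whatever the transverse positions are. Overtaking can only lower the slope of $z_{\min}=\min_iz_i$. Hence $z_{\min}(t)$ is concave while it lies below $z_*$. Having reached $-L$ from above, it stays at or below $-L$ until $t_2$.

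\textit{If $N=n$, an ion has left by $t_2$.} Equations~\eqref{end}, \eqref{db} and \eqref{abar} give
\[
a_n(t_1)=\bar a+R_n+\xi_n+\dot\xi_n\ge\alpha .
\]
The axial Coulomb force on the rightmost ion never points to the left, and overtaking can only raise the slope of $z_{\max}=\max_iz_i$. Before the first exit, we therefore have $\ddot z_{\max}\ge z_{\max}-z_*$ in the sense of distributions, as long as $z_{\max}>-L$. The same integration as above yields $z_{\max}>-L+\alpha\sinh s$. This keeps $z_{\max}$ above $-L$ and forces an exit before $t_2$. If $N<n$, no exit is needed.

\textit{The last ion cannot leave after $t_2$.} Measure the axial potential from its value at the open exit. The hilltop then lies at most $(L+|f|)^2/2$ above zero. Just after $t_1$ we have $|\dot Z|\le|f|+\delta$. The relative kinetic, relative transverse and Coulomb energies sum to at most $E+U(u)\le4E_*+3nR^2/2$. By Eq.~\eqref{dd}, the total energy $H_1$ is below $B$.

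Exits before $t_2$ remove nonnegative energy. If $M$ ions remain at $t_2$, closing adds at most $(M-1)B$, because one of them is in the storage section. Each later exit removes at least $B$. A last remaining ion would thus have energy at most $H_1<B$ and could not reach the exit. This completes the proof.

Consequently, the rounds $n=n_{\max},n_{\max}-1,\dots,2$ take every initial number $1\le N\le n_{\max}$ to exactly one, provided that each round starts cold.

\subsection{Loading probability of a single $^{88}$Sr$^+$}

We describe the cooled chain, as usual, by a classical thermal state of its normal modes at the scaled temperature $\Theta=k_BT/m\omega^2\ell^2$. The harmonic approximation is used only to specify this initial distribution.

We take $T=1$~mK, about twice the Doppler limit, and a lowest radial frequency of 2.8~MHz, the secular frequency quoted in Ref.~\cite{Osada}. Table~\ref{par} lists parameters for $n_{\max}=10$. The equilibrium positions are those tabulated by James~\cite{James}. Substitution verifies conditions \eqref{design} for all axial fields up to 50~V/m. The most demanding case is $n=10$, where $|f|\le3.48$, the right side of Eq.~\eqref{dc} is below 19.5, and that of Eq.~\eqref{dd} is below 0.43~eV.

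\begin{table}[t]
\begin{tabular}{lccc}
Round $n$ & 2 & 3, 4 & 5--10\\ \hline\hline
$\omega/2\pi$ (kHz) & 700 & 400 & 200\\
$\nu$ & 4 & 7 & 14\\
$\ell$ ($\mu$m) & 4.34 & 6.30 & 10.0\\
Field unit (V/m) & 76.5 & 36.3 & 14.4\\
$10^4\,\Theta\le$ & 2.6 & 3.8 & 6.0\\
$g\le$ & 0.913 & 0.629 & 0.396\\
$d\ge$ & 1.259 & 0.908 & 0.564\\
$R_n\ge$ & 0.629 & 1.077 & 1.742\\
$R\le$ & 0.630 & 1.437 & 2.871\\
$\delta$ & 0.18 & 0.28 & 0.40\\
$\alpha$ & 0.02 & 0.08 & 0.15\\
$E_*$ & 0.009 & 0.022 & 0.056\\ \hline
$10^8\,\varepsilon_n<$ & 15 & 3 & 7\\ \hline
\end{tabular}
\caption{Parameters for $^{88}$Sr$^+$ at 1~mK, with $L=20$ and $B=0.5$~eV in every round. The last line is the bound \eqref{error} on the failure probability of one round.}
\label{par}
\end{table}

We now bound the probability $\varepsilon_n$ that a state is not cold. The variables $\zeta(0)$ and $\dot\zeta(0)$ are independent Gaussians of variance $\Theta/N$. Hence $\sqrt3\,r>\delta-\alpha$ has probability $\exp[-N(\delta-\alpha)^2/(6\Theta)]$. The transverse center-of-mass energy exceeds 1 with probability $(1+1/\Theta)e^{-1/\Theta}$.

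Let $E^{(2)}$, $W^{(2)}$ and $D^{(2)}$ be the quadratic parts of $E$, $W$ and $D$ at $t=0$. In Table~\ref{par} we have $g<3d/4$, so the estimate of $D$ above gives $D^{(2)}\le\frac25(\frac34)^3P\le P/4$. Suppose that $E^{(2)}<3E_*/4$, which is at most $0.042$. Every equilibrium spacing for $N\le10$ is at most 1.26. By the quadratic part of Eq.~\eqref{W}, each spacing differs from its equilibrium value by a fraction less than $\sqrt{0.042\times1.26}<1/4$. All spacings then exceed $g$, and
\[
W\le\tfrac43W^{(2)},\qquad P-D\le P\le\tfrac43\left(P-D^{(2)}\right).
\]
Hence $E_0\le4E^{(2)}/3<E_*$.

The variable $E^{(2)}/\Theta$ is a sum of $3(N-1)$ independent exponential variables of unit mean. With $k=3(n-1)$ and $X=3E_*/(4\Theta)>k$, the Chernoff bound and the union bound give
\begin{equation}
\varepsilon_n\le e^{-\frac{(\delta-\alpha)^2}{6\Theta}}+\left(\frac Xk\right)^ke^{k-X}+\left(1+\frac1\Theta\right)e^{-\frac1\Theta}. \label{error}
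\end{equation}
Summing over the nine rounds, any initial number from one to ten is reduced to exactly one except with probability
\begin{equation}
\varepsilon\le\sum_{n=2}^{10}\varepsilon_n<7\times10^{-7}.
\end{equation}

A single ablation pulse followed by the sequence therefore succeeds with probability
\begin{equation}
p\ge(1-\varepsilon)\Pr(1\le N\le10).
\end{equation}
The fluence no longer has to be tuned to deliver one ion. For example, the two to four ions typically seen at 5.8~J/cm$^2$ in Ref.~\cite{Osada} all become successful events. Even a Poissonian source of mean 4.5 gives $p>0.982$.

The remaining error comes from empty and overfull pulses. It is suppressed by firing $J$ weaker pulses and running the sequence after each, still without measurement. We assume that a pulse does not eject a stored ion, in line with the one-by-one loading of Ref.~\cite{Osada}. A failure then requires that all pulses are empty, that some pulse adds ten or more ions, or that some sequence fails. For independent Poissonian pulses of mean $\mu$,
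\begin{equation}
1-p\le e^{-J\mu}+J\Bigl(\varepsilon+e^{-\mu}\sum_{j\ge10}\frac{\mu^j}{j!}\Bigr).
\end{equation}
This is below $6\times10^{-4}$ for $J=4$ and $\mu=2$, and below $2\times10^{-5}$ for $J=10$ and $\mu=1.2$.

\subsection{Discussion}

Table~\ref{cmp} compares these values with earlier ones. The earlier values are measurements, whereas ours are bounds within a model.

\begin{table}[t]
\begin{tabular}{lccc}
 & Input & $p$ & Status\\ \hline\hline
$^{88}$Sr$^+$~\cite{Leibrandt} & one pulse & $\sim0.15$ & measured\\
$^{174}$Yb$^+$~\cite{Vrijsen} & one pulse & $\sim0.5$ & measured\\
$^{88}$Sr$^+$~\cite{Osada} & one pulse & 0.82 & measured\\
$^{40}$Ca$^+$~\cite{Schnitzler} & ion crystal & 0.967(7) & measured\\
This work & 1--10 ions & $>0.9999993$ & model\\
This work & one pulse & $>0.982$ & model\\
This work & ten pulses & $>0.99998$ & model\\ \hline
\end{tabular}
\caption{Probability $p$ of obtaining exactly one ion without feedback. The first two values are as compiled in Ref.~\cite{Osada}. The last two assume Poissonian pulses.}
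\label{cmp}
\end{table}

To quantify the gain in field tolerance, consider quasistatic spilling from a cubic potential with force $z^2/(2L)-b$. Its curvature runs from $+1$ to $-1$ across the same zone, and a stray field shifts the tilt $b$ directly. One ion is held for $b>0$. Two ions at $c\pm\rho/2$ are in equilibrium when
\[
c^2+\rho^2/4=2Lb,\qquad -c\rho^3=2L .
\]
Under the first condition, the maximum of $-c\rho^3$ is $\frac{3\sqrt3}{2}(2Lb)^2$. The window in which this well holds one ion but not two is thus
\begin{equation}
0<b<(3\sqrt3\,L)^{-1/2}.
\end{equation}
For $L=20$, its full width is 7.5~V/m at 700~kHz and 1.4~V/m at 200~kHz, compared with 100~V/m for our sequence. Moreover, this window shrinks as $L^{-1/2}$, while the range allowed by Eq.~\eqref{dc} grows linearly with $L$.

The price is more demanding control. The example needs a harmonic zone of $\pm200~\mu$m, a storage section of the order of a millimeter, and voltage switching that is fast compared with the axial period~\cite{Alonso}. Steps (1) and (2) take less than 17~$\mu$s, so recooling will set the total loading time.

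Only the uniform part of the stray field is cancelled. Field gradients, anharmonicity and finite rise times produce additional axial forces $\phi_i(t)$, with mean $\bar\phi$. During step (1), these add at most $\sqrt{2E}\,|\phi|$ to $\dot E$ and $2\sqrt{\lambda G}\,|\bar\phi|$ to $\dot G$. The estimates for that step then hold with
\begin{align*}
\sqrt{E_0}&\to\sqrt{E_0}+\sqrt{\tfrac12}\int|\phi|\,dt,\\
r&\to r+\sqrt{\tfrac32}\int|\bar\phi|\,dt .
\end{align*}
With the margins of Table~\ref{par}, this worst-case estimate asks for force errors well below $10^{-2}$ in scaled units. We have not designed electrodes that meet this requirement.

The model also omits micromotion, the finite radial depth, the change of radial curvature that accompanies the axial waveform, ions of other masses, background collisions and loss during recooling. If such effects spoil a round with probability at most $p_c$, then $\varepsilon$ is replaced by $\varepsilon+9p_c$. We expect them to dominate over the thermal error in an experiment. The reduction efficiency stays above 96.7\,\% as long as $p_c<3.6\times10^{-3}$.

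\section{Conclusion}\label{conclusion}

We constructed an explicit voltage sequence that reduces an unknown number of ions to exactly one without measurement. A uniform stray field cancels exactly from the quantity that decides which side of the hill the ions reach. The selection was proved for the nonlinear three-dimensional secular motion. For up to ten Doppler-cooled $^{88}$Sr$^+$ ions and fields within $\pm50$~V/m, the error in the model is below $7\times10^{-7}$, and ten Poissonian pulses give a single ion with a probability above 99.998\,\%. An experiment is needed to establish how closely a real trap approaches these values. Since the waveforms do not depend on the local uniform field or the ion number, one set of them could serve many loading sites at once.

\end{document}
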